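\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\chull}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\En}{En}

\begin{document}
\title[Minimum positive entropy for tree cycles: a short proof]
{A short proof of the characterization of the tree cycles with minimum positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$, let $\lambda_n$ be the root of $x^n-2x-1$ that is larger than $1$.
A theorem of Juher, Ma\~nosas and Rojas states that the least positive entropy of
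an $n$-periodic tree pattern is $\log(\lambda_n)$, and that exactly one pattern
attains it. We give a short proof of both assertions. We measure the tree with a
Perron--Frobenius eigenvector and follow the distances from the points of the cycle
to a suitable second periodic orbit. The image of a single arc gives the bound, and
the case of equality determines the pattern. The same inequality gives the least
positive entropy of a reducible pattern.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}
A basic question in Combinatorial Dynamics is how much complexity is forced on a map
by one of its periodic orbits. For a continuous map of a tree, the relevant data of
the orbit form its \emph{pattern} \cite{aglmm}, which records how the points are
permuted and which pairs of them have no other point of the orbit in between. The
\emph{entropy} $h(\mathcal{P})$ of a pattern $\mathcal{P}$ is the greatest lower bound
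for the topological entropy of a tree map having an orbit with this pattern.

The patterns of entropy zero are described in \cite{Blokh,aglmm,reducibility,jmr2}.
Here we are concerned with the smallest entropy that occurs in the set $\Pos_n$ of
the remaining $n$-periodic patterns. Alsed\`a, Juher and Ma\~nosas \cite{ajm}
introduced an $n$-periodic pattern $\mathcal{Q}_n$ (see Section~\ref{S2}) of entropy
$\log(\lambda_n)$, where $\lambda_n$ denotes the only root of $x^n-2x-1$ larger
than~$1$. They conjectured that it minimizes the entropy in $\Pos_n$, and proved this
when $n$ is a prime power. In \cite{forward} they obtained the bound for patterns
with two discrete components. The general result is due to Juher, Ma\~nosas and
Rojas \cite{jmr}.

\begin{MainTheorem}\label{A}
Let $n\ge3$. Every $\mathcal{P}\in\Pos_n$ satisfies
$h(\mathcal{P})\ge\log(\lambda_n)$, and equality holds if and only if
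$\mathcal{P}=\mathcal{Q}_n$.
\end{MainTheorem}

The proof in \cite{jmr} is an induction on $n$. It joins discrete components until
any further joining would give entropy zero, and develops a structure theory of zero
entropy patterns in order to lower the period. Two families, the flowers and the
triple chains, need separate arguments, which rest on results of \cite{ajm,forward}
and on a delicate count of coverings.

Our aim is to prove Theorem~\ref{A} directly, by one argument that applies to all
patterns. From the theory of tree patterns we use only that the entropy of a pattern
is attained by a monotone model and can be computed from a Markov matrix. The argument
also gives the other two main results of \cite{jmr}. They concern the set $\Irr_n$ of
irreducible $n$-periodic patterns and its complement in $\Pos_n$ (see
Section~\ref{S3} for the definitions).

\begin{MainCorollary}\label{B}
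For $n\ge3$, the pattern $\mathcal{Q}_n$ belongs to $\Irr_n$ and has smaller entropy
than any other element of $\Irr_n$.
\end{MainCorollary}

\begin{MainTheorem}\label{C}
If $n\ge6$ is composite and $s$ is its least prime factor, then the least entropy in
$\Pos_n\setminus\Irr_n$ equals $\log(\lambda_{n/s})/s$.
\end{MainTheorem}

We combine two classical ideas. The first is to measure lengths in such a way that
the map has constant slope. It goes back to Parry \cite{parry} and to Milnor and
Thurston \cite{mt}; see \cite{bdc,am} for trees and graphs. The second is to ask
whether the map respects the partition of an orbit into the branches at a fixed
point. This is the alternative between \emph{division} and \emph{no division} of
\cite{lmpy,ay}, also used in \cite{ajm}. Our version of it is close to that of Blokh
\cite{Blokh}, who considers the points of the orbit nearest to a fixed point, finds
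beyond one of them an arc that eventually covers the fixed point, and deduces an
entropy bound depending on the number of endpoints of the tree. Nested cycles of
subtrees also appear in his work. What we add is the choice of a block structure in
terms of the constant slope length, and the observation that the distances to the
centers of its blocks give the sharp bound.

Sections~\ref{S2} and \ref{S3} contain the definitions and three elementary lemmas.
In Section~\ref{S4} we explain the strategy and state the core result,
Theorem~\ref{D}, whose proof is in Section~\ref{S5}. We deduce Theorem~\ref{A} in
Section~\ref{S6}, and Corollary~\ref{B} and Theorem~\ref{C} in Section~\ref{S7}.

\section{Patterns and monotone models}\label{S2}
We follow the terminology of \cite{aglmm,jmr}. A \emph{tree} $T$ is a finite connected
graph without circuits, viewed as a topological space. We write $\En(T)$ for the set
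of its endpoints and $V(T)$ for the set of its endpoints and branching points. The
arc joining $a$ and $b$ is $[a,b]$, and $(a,b):=[a,b]\setminus\{a,b\}$. For a finite
set $X\subset T$, the \emph{connected hull} $\chull{X}$ is the union of the arcs
$[a,b]$ with $a,b\in X$. Any three points of $T$ satisfy
\begin{equation}\label{tripod}
[a,b]\subset[a,e]\cup[e,b].
\end{equation}

An \emph{$n$-periodic model} $(T,P,f)$ consists of a continuous map $f\colon T\to T$
of a tree and an orbit $P\supset\En(T)$ of period $n$. We write
$P=\{x_0,\dots,x_{n-1}\}$ with $f(x_j)=x_{j+1}$, reading indices modulo $n$; any point
of $P$ may be chosen as $x_0$. Distinct points $a,b\in P$ are \emph{consecutive} if
$(a,b)\cap P=\emptyset$, and the maximal sets of pairwise consecutive points are the
\emph{discrete components}. Two models have the same \emph{pattern} if some bijection
between their orbits preserves the dynamics and the discrete components. The entropy
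$h(\mathcal{P})$ is the infimum of the topological entropies $h(f)$ over the models
of $\mathcal{P}$.

A model is \emph{monotone} if, for all consecutive $a,b\in P$, the map $f$ sends
$[a,b]$ monotonically (perhaps not strictly) onto $[f(a),f(b)]$. Since
$\En(T)\subset P$, any arc $[a,b]$ with $(a,b)\cap P=\emptyset$ can be prolonged to an
arc between consecutive points. So, in a monotone model, for all $a,b\in T$,
\begin{equation}\label{mono}
(a,b)\cap P=\emptyset\ \Longrightarrow\
f\text{ sends }[a,b]\text{ monotonically onto }[f(a),f(b)].
\end{equation}

We need two foundational results. The first one is Theorem~A and Proposition~4.2 of
\cite{aglmm}.

\begin{theorem}\label{models}
Every pattern $\mathcal{P}$ has a monotone model. If $(T,P,f)$ is any monotone model
of $\mathcal{P}$, then $h(f)=h(\mathcal{P})$ and $f$ maps $P\cup V(T)$ into itself.
\end{theorem}

Let $(T,P,f)$ be monotone and let $Q\supset P\cup V(T)$ be a finite set with
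$f(Q)\subset Q$. The points of $Q$ cut $T$ into closed arcs, the \emph{$Q$-basic
intervals}. The \emph{Markov matrix} $M$ is indexed by these intervals, with
$M_{IJ}=1$ if $J\subset f(I)$ and $M_{IJ}=0$ otherwise. The second result is the
standard entropy formula for Markov maps (see \cite{bgmy} or
\cite[Theorem~4.4.5]{alm}).

\begin{theorem}\label{markov}
In this situation $h(f)=\log\max\{1,\rho(M)\}$, where $\rho(M)$ is the spectral
radius of $M$.
\end{theorem}

Let $n\ge3$. The function $t^n-2t-1$ is convex for $t\ge1$ and negative at $1$.
Hence, for $t\ge1$,
\begin{equation}\label{root}
t^n\ge2t+1\quad\Longleftrightarrow\quad t\ge\lambda_n.
\end{equation}
The pattern $\mathcal{Q}_n$ is the one whose discrete components are
$\{x_0,\dots,x_{n-2}\}$ and $\{x_0,x_{n-1}\}$. Its entropy was found in \cite{ajm};
we include the computation.

\begin{lemma}\label{Qn}
$h(\mathcal{Q}_n)=\log(\lambda_n)$.
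\end{lemma}
\begin{proof}
Let $S$ be a union of $n-1$ arcs $[y,x_1],\dots,[y,x_{n-1}]$ that meet only at $y$,
and take $x_0\in(y,x_{n-1})$. Let $g\colon S\to S$ fix $y$, send $[y,x_j]$
homeomorphically onto $[y,x_{j+1}]$ for $0\le j\le n-2$, and send $[x_0,x_{n-1}]$
homeomorphically onto $[x_1,x_0]$. This is a monotone model of $\mathcal{Q}_n$. Give
the weight $\lambda_n^j$ to $[y,x_j]$ for $0\le j\le n-2$, and the weight
$\lambda_n^{n-1}-1$ to $[x_0,x_{n-1}]$. Since
$\lambda_n(\lambda_n^{n-1}-1)=\lambda_n+1$, the weights form a positive eigenvector of
the Markov matrix, with eigenvalue $\lambda_n$. So $\lambda_n$ is the spectral radius,
and Theorems~\ref{models} and \ref{markov} apply.
\end{proof}

\section{Block structures, centers and lengths}\label{S3}
Let $(T,P,f)$ be a monotone $n$-periodic model and let $p$ divide $n$. The
\emph{$p$-blocks} are the $p$ sets $P_i=\{x_j: j\equiv i \pmod p\}$. The pattern has a
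\emph{$p$-block structure} if $\chull{P_i}\cap P=P_i$ for every $i$. Unlike
\cite{jmr}, we allow the values $p=1$ and $p=n$, for which the condition always holds.
A pattern with at least two discrete components is \emph{reducible} if it has a
$p$-block structure with $1<p<n$, and \emph{irreducible} if it has none.

\begin{lemma}\label{centers}
Suppose that there is a $p$-block structure with $p<n$. Then there are points
$c_i\in\chull{P_i}\setminus P$, for $0\le i<p$, such that $f(c_i)=c_{i+1\bmod p}$.
\end{lemma}
\begin{proof}
Since $\chull{P_i}\cap P=P_i$, the tree $\chull{P_i}$ is a union of arcs whose ends
are consecutive and belong to $P_i$. By \eqref{mono},
$f(\chull{P_i})\subset\chull{P_{i+1}}$. Trees have the fixed point property, so $f^p$
fixes some $c_0\in\chull{P_0}$. Set $c_i:=f^i(c_0)$. These points are fixed by $f^p$,
so they do not belong to $P$.
\end{proof}

We call $c_i$ a \emph{center} of the block $P_i$. The next lemma is a finite form of
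the constant slope construction.

\begin{lemma}\label{length}
Suppose that $\lambda:=e^{h(f)}>1$, and let $Q\supset P\cup V(T)$ be a finite set with
$f(Q)\subset Q$. There is a pseudometric $d$ on $Q$, not identically zero on $P$, such
that for all $a,b,e\in Q$:
\begin{enumerate}
\item $d(a,b)=d(a,e)+d(e,b)$ if $e\in[a,b]$;
\item $d(f(a),f(b))=\lambda\, d(a,b)$ if $(a,b)\cap P=\emptyset$;
\item $d(f(a),f(b))\le\lambda\, d(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{markov} and the Perron--Frobenius theorem, there is a nonzero vector
$\ell\ge0$ with $M\ell=\lambda\ell$. Let $d(a,b)$ be the sum of $\ell_I$ over the
$Q$-basic intervals $I\subset[a,b]$. Then (a) is clear, and the triangle inequality
follows from \eqref{tripod}. As $T=\chull{P}$ and $\ell\ne0$, some two points of $P$
are at positive distance.

When $[a,b]$ is a $Q$-basic interval, (b) is a row of the equation
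$M\ell=\lambda\ell$. In general we add these rows over the basic intervals in $[a,b]$,
whose images follow one another along $[f(a),f(b)]$ by \eqref{mono}. To get (c), cut
$[a,b]$ at the points of $P$, and use (b) and the triangle inequality.
\end{proof}

\section{Strategy of the proof of Theorem~\ref{A}}\label{S4}
Distinct points may be at distance zero for $d$. We will work with the finest block
structure whose blocks are not all shrunk to points.

\begin{remark}[{\bf Standing convention}]\label{standing}
Given $\mathcal{P}\in\Pos_n$, fix a monotone model $(T,P,f)$ of $\mathcal{P}$ and set
$\lambda:=e^{h(\mathcal{P})}=e^{h(f)}>1$. For each block structure with fewer than $n$
blocks, choose centers as in Lemma~\ref{centers}. Let $Q$ consist of $P$, $V(T)$ and
all these centers. Then $Q$ is finite and $f(Q)\subset Q$, so Lemma~\ref{length}
provides a pseudometric $d$. Let $p$ be the \emph{largest} divisor of $n$ such that
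\begin{equation}\label{star}
\text{there is a $p$-block structure and some $p$-block has positive $d$-diameter.}
\tag{$\star$}
\end{equation}
The divisor $1$ satisfies \eqref{star} and the divisor $n$ does not, so $p$ exists and
$p<n$. For $x\in P$, let $c(x)$ be the center of the $p$-block of $x$, and define the
\emph{radius} of $x$ as $r(x):=d(c(x),x)$.
\end{remark}

Since $f(c(x))=c(f(x))$, Lemma~\ref{length}(c) gives $r(f(x))\le\lambda r(x)$. If one
radius were zero, then all of them would be, and every $p$-block would have diameter
zero. Therefore
\begin{equation}\label{radii}
0<r(f(x))\le\lambda\, r(x)\quad\text{for all }x\in P.
\end{equation}

A pair $(z,x)$ of points of the same $p$-block will be called a \emph{fold} if
\[
z\in(c(x),x)\qquad\text{and}\qquad c(f(x))\in(f(z),f(x)).
\]
For a fold, the image of $[c(x),x]$ starts at the center $c(f(x))$, goes out to
$f(z)$, returns to the center and goes out again to $f(x)$. Thus $\lambda r(x)$ is at
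least the sum of three radii. Comparing these radii with $r(x)$ by means of
\eqref{radii} will give $\lambda^n\ge2\lambda+1$. So the point is to find a fold.

\begin{MainTheorem}\label{D}
In the setting of Remark~\ref{standing}, there exists a fold.
\end{MainTheorem}

\section{Proof of Theorem~\ref{D}}\label{S5}
We show that, in the absence of folds, the centers would cut the $p$-blocks into a
finer block structure.

\begin{proof}[Proof of Theorem~\ref{D}]
For $x,x'\in P$, write $x\sim x'$ if $x$ and $x'$ lie in the same $p$-block and in the
same connected component of $T\setminus\{c(x)\}$. This is an equivalence relation.
Each $p$-block contains at least two classes, because its center lies between two of
its points.

For $x\in P$, let $z(x)$ be the first point of $P$ on the arc from $c(x)$ to $x$. This
arc is contained in the connected hull of the $p$-block of $x$. So $z(x)$ belongs to
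that block, and $z(x)\sim x$. Suppose that there are no folds. Then, whether or not
$z(x)=x$, we have
\begin{equation}\label{nofold}
z(x)\sim x\quad\text{and}\quad f(z(x))\sim f(x)\qquad\text{for all }x\in P.
\end{equation}

We claim that $x\not\sim x'$ implies $f(x)\not\sim f(x')$. This is clear if $x$ and
$x'$ lie in different $p$-blocks. Otherwise their common center $c$ lies in $(x,x')$.
Then $z(x)$ and $z(x')$ are consecutive and $c\in(z(x),z(x'))$. By \eqref{mono},
$f(c)\in[f(z(x)),f(z(x'))]$. Hence $f(z(x))\not\sim f(z(x'))$, and the claim follows
from \eqref{nofold}.

Since $f^n$ is the identity on $P$, applying the claim $n-1$ times gives its converse.
So $\sim$, seen as a relation on the indices in $\mathbb{Z}/n\mathbb{Z}$, is invariant
under translations, and its classes are the cosets of a subgroup. In other words, they
are the $q$-blocks for some divisor $q$ of $n$, and $q>p$. Each class has the form
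$K=P_i\cap U$, where $P_i$ is a $p$-block and $U$ is a component of
$T\setminus\{c_i\}$. Therefore
\[
\chull{K}\cap P\subset\chull{P_i}\cap U\cap P=K,
\]
and there is a $q$-block structure. By the maximality of $p$, equivalent points are at
distance zero. Now \eqref{nofold} and Lemma~\ref{length}(b) give, for every $x\in P$,
\[
r(f(x))=d\bigl(f(c(x)),f(z(x))\bigr)=\lambda\, d(c(x),z(x))=\lambda\, r(x).
\]
Going once around the orbit we get $r(x)=\lambda^n r(x)$. This is impossible, since
$r(x)>0$ and $\lambda>1$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{S6}
By Lemma~\ref{Qn}, it remains to prove the lower bound and to show that equality
forces $\mathcal{P}=\mathcal{Q}_n$.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mathcal{P}\in\Pos_n$, adopt the notation of Remark~\ref{standing} and take a
fold $(z,x)$. Label $P$ so that $x=x_{n-1}$. Then $z=x_{k-1}$, where $0<k<n$ and $p$
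divides~$k$. Write $r_j:=r(x_j)$ and rescale $d$ so that $r_{n-1}=\lambda^{n-1}$. By
\eqref{radii},
\begin{equation}\label{lower}
r_j\ge\lambda^j\qquad\text{for }0\le j\le n-1.
\end{equation}
Since $f(z)=x_k$ and $f(x)=x_0$, the definition of a fold and Lemma~\ref{length}(a,c)
yield
\begin{equation}\label{key}
\lambda^n=\lambda\, d(c(x),z)+\lambda\, d(z,x)\ge r_k+d(x_k,x_0)=2r_k+r_0.
\end{equation}
Thus $\lambda^n\ge2\lambda^k+1\ge2\lambda+1$, and $\lambda\ge\lambda_n$ by
\eqref{root}. This proves the lower bound.

Assume from now on that $\lambda=\lambda_n$. Then \eqref{lower} and \eqref{key} force
$k=1$ and $r_0=1$. In particular $p=1$, so there is a single center, which we call
$y$. From \eqref{radii}, \eqref{lower} and the definition of a fold we get
\[
d(y,x_j)=\lambda^j\ \text{ for }0\le j\le n-1,\qquad
x_0\in(y,x_{n-1}),\qquad y\in(x_0,x_1).
\]
We claim that, for $0\le a,b\le n-1$,
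\begin{equation}\label{only}
x_a\in(y,x_b)\quad\Longrightarrow\quad a=0\text{ and }b=n-1.
\end{equation}
Indeed, let $x_a\in(y,x_b)$. Then $d(x_a,x_b)=\lambda^b-\lambda^a$, so $a<b$. Set
$t:=n-1-(b-a)$ and suppose, contrary to the claim, that $t\ne0$. Then $1\le t\le n-2$.
Applying Lemma~\ref{length}(c) $n-1-b$ times,
\[
d(x_t,x_{n-1})\le\lambda^{n-1}-\lambda^t<\lambda^{n-1}-1=d(x_0,x_{n-1}).
\]
Hence $x_0\notin[x_t,x_{n-1}]$. As $x_0\in[y,x_{n-1}]$, it follows from \eqref{tripod}
that $x_0\in[y,x_t]$, and so $d(x_0,x_t)=\lambda^t-1$. One more application of
Lemma~\ref{length}(c) gives
\[
d(x_{t+1},x_0)\le\lambda^n-\lambda^{t+1}=2\lambda+1-\lambda^{t+1},\qquad
d(x_{t+1},x_1)\le\lambda^{t+1}-\lambda.
\]
Both bounds are smaller than $\lambda^{t+1}+1$. But $y\in[x_0,x_1]$, so by
\eqref{tripod} we have $y\in[x_{t+1},x_i]$ for some $i\in\{0,1\}$, and then
$d(x_{t+1},x_i)=\lambda^{t+1}+\lambda^i\ge\lambda^{t+1}+1$. This contradiction proves
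\eqref{only}.

Now we can read off the pattern. For $0\le b\le n-2$, \eqref{only} says that $x_b$ is
the only point of $P$ in $[y,x_b]$. By \eqref{tripod}, the points $x_0,\dots,x_{n-2}$
are then pairwise consecutive. By \eqref{only} again, $x_0$ and $x_{n-1}$ are
consecutive. Finally, for $1\le b\le n-2$ the point $x_0$ lies in $[y,x_{n-1}]$ but
not in $[y,x_b]$. So it lies in $(x_b,x_{n-1})$, and $x_b$, $x_{n-1}$ are not
consecutive. The discrete components are therefore $\{x_0,\dots,x_{n-2}\}$ and
$\{x_0,x_{n-1}\}$, that is, $\mathcal{P}=\mathcal{Q}_n$.
\end{proof}

\section{Proof of Corollary~\ref{B} and Theorem~\ref{C}}\label{S7}
For the corollary we quote one more known fact: a periodic pattern of entropy zero
with at least two discrete components is reducible
\cite[Proposition~5.6]{reducibility}. In other words, $\Irr_n\subset\Pos_n$.

\begin{proof}[Proof of Corollary~\ref{B}]
By Theorem~\ref{A}, it suffices to check that $\mathcal{Q}_n$ is irreducible, which we
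do as in \cite{jmr}. In a $q$-block structure with $q<n$, the block of $x_{n-1}$ has a
second point, so its connected hull contains $x_0$. Then $x_0$ and $x_{n-1}$ are in
the same block, which means that $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Set $m:=n/s$, so that $m\ge3$. Let $\mathcal{P}\in\Pos_n$ have a $q$-block structure
with $1<q<n$, and keep the notation that led to \eqref{lower} and \eqref{key}. We
claim that $r_k\ge\lambda^s$. If $p>1$, this follows from \eqref{lower}, since
$k\ge p\ge s$. If $p=1$, there is a single center, and the $q$-blocks have diameter
zero by the maximality of $p$. Hence $r_k=r_j$, where $j\equiv k\pmod q$ and
$n-q\le j\le n-1$. Since $n-q\ge q\ge s$, the claim follows again from \eqref{lower}.
Now \eqref{key} gives $(\lambda^s)^m\ge2\lambda^s+1$. By \eqref{root},
$\lambda^s\ge\lambda_m$, that is, $h(\mathcal{P})\ge\log(\lambda_m)/s$.

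As in \cite{jmr}, the bound is attained by an extension of $\mathcal{Q}_m$. Let
$g\colon S\to S$ be the model of $\mathcal{Q}_m$ from Lemma~\ref{Qn}, with its fixed
point $y$. Take disjoint copies $S_0,\dots,S_{s-1}$ of $S$, and join the $s$ copies of
$y$ by a star $Y$ with $s$ arms. Define $f$ as the rotation of order $s$ on $Y$, the
natural identification $S_i\to S_{i+1}$ for $i<s-1$, and the map $g$ from $S_{s-1}$ to
$S_0$. The copies of the cycle of $g$ form an $n$-periodic orbit of $f$ with an
$s$-block structure. This model is monotone, because $g$ is monotone between
consecutive points and $f$ is injective on any arc joining consecutive points of
different copies. Since $f^s$ is the identity on $Y$ and a copy of $g$ on each $S_i$,
we have $h(f)=h(f^s)/s=\log(\lambda_m)/s$. By Theorem~\ref{models}, this is the
entropy of the pattern.
\end{proof}

\end{document}
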